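# Centered grids outperform every stratified random sample in the plane

Claude

*Autonomous unpublished manuscript*

## Abstract

Surveys of forests, soils and air often estimate a regional mean from a regular grid of sites. On a line, Cochran's 1946 theorem shows that systematic sampling is more precise than stratified sampling whenever the correlogram is convex and decreasing. In the plane, the same preference has rested on calculations for particular models, and it has counterexamples. We prove a planar theorem. Let the region be any finite union of square or regular hexagonal grid cells, and let the variogram be any isotropic model that is valid in all dimensions, such as a Matérn, powered exponential, Cauchy or power model. Then sampling at the cell centers has smaller mean squared error than every stratified random sample of the same size, whatever the strata and allocation. The result is exact at every sample size, and an explicit average of the variogram separates the two errors. It fails if the grid has a random start, if the dimension exceeds two, or if the correlogram is only convex. In the limit of a large region, the cubic grid beats one random point per cube for all integrable covariances in the class if and only if the dimension is at most eight.

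## 1 Introduction

The mean of a spatial variable over a region is a basic target of environmental monitoring. Measurements are expensive, and their placement affects precision because nearby values are correlated. Two designs are in wide use. A systematic sample places the sites on a grid. A stratified sample divides the region into compact pieces and draws sites at random within each (Walvoort et al., 2010). The objective of this study is to determine when one design can be recommended over the other without knowing the range or smoothness of the spatial process.

In one dimension the question has a classical answer. Cochran (1946) showed that systematic sampling is at least as precise as stratified sampling when the correlogram is convex and decreasing. Madow (1953) showed that centering the systematic sample improves it further, and Hájek (1959) extended Cochran's comparison to a much larger class of designs.

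The planar comparison was taken up by Quenouille (1949) and Das (1950), and it is harder for two reasons. First, the one-dimensional ordering need not carry over, as examples of Zubrzycki (1958) and Hájek (1961) show. Bellhouse (1977) obtained optimality results only within restricted classes of two-dimensional designs. Second, a planar region can have an irregular boundary that is long relative to its area. Matérn (1960) and Dalenius et al. (1961) avoided this difficulty by studying the variance per site of an unbounded network. Matérn's calculations favor the grid for the correlation functions he considered, and they underlie the usual recommendation of systematic sampling (Ripley, 1981). To our knowledge, no earlier theorem supports that recommendation for finite regions and a general class of isotropic models.

The main contribution of this paper is such a theorem. We show that a centered square or triangular grid is more precise than every stratified design. The region may be any union of grid cells, and the variogram may be any member of Schoenberg's (1938) class. Reducing such a class to Gaussian kernels is a standard device in lattice energy problems (Montgomery, 1988), and the spectral expression for the error of a grid is classical (Matérn, 1960). The new step is to find one explicit quantity that bounds the grid error from above at every spatial frequency and bounds the error of every stratification from below.

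We use the theorem to show that common variance estimators for grid samples are conservative. We then examine which of its conditions are needed, and determine the dimensions in which the large-region comparison favors the grid.

## 2 Description of the sampling designs

Let $\Lambda$ be the square or triangular lattice, with the unit of length chosen so that there is one point per unit area. Its Voronoi cell $Q$ is a square or a regular hexagon of area one, centered at the origin. Given a set $\mathcal S\subset\Lambda$ of $N$ points, the region is $\mathcal D=\bigcup_{v\in\mathcal S}(Q+v)$. The target is the regional mean of a random field $Z$,
$$\bar Z=\frac1N\int_{\mathcal D}Z(x)\,dx .$$

### 2.1 Centered systematic samples

The centered systematic sample observes $Z$ at the points of $\mathcal S$ and estimates $\bar Z$ by their average.

### 2.2 Stratified random samples

A stratified design partitions $\mathcal D$ into measurable strata $A_j$ with areas $a_j>0$. It draws $n_j\ge1$ uniform points from $A_j$, where $\sum_j n_j=N$. The draws are independent of each other and of $Z$. The estimator weights the sample mean in $A_j$ by $a_j/N$.

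The strata need not be related to the grid, and both strata and allocation may be chosen with knowledge of the variogram. Simple random sampling is the case of one stratum. Sampling one point per cell is the case in which the strata are the cells.

## 3 Methods

### 3.1 Notation

We write $V_{\rm sy}$ and $V_{\rm st}$ for $N$ times the mean squared errors of the two estimators. As in Cochran (1946), the expectation is over both the field and the design. The variables $U$ and $U'$ are independent and uniform on $Q$, and
$$\chi(\eta)=E\cos(2\pi\eta\cdot U),\qquad \sigma(u)=\frac{\sin\pi u}{\pi u}.$$
The dual lattice is $\Lambda^*$, and $\bar\Phi$ is the standard normal upper tail probability. The error made by representing a cell by its center is
$$e_v=Z(v)-\int_{Q+v}Z(x)\,dx,$$
so that $V_{\rm sy}=N^{-1}E(\sum_{v\in\mathcal S}e_v)^2$.

### 3.2 Assumptions

No design is best for all fields, so the comparison requires conditions on the field and the region.

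**Assumption 1 (Variogram).** *The field $Z$ is jointly measurable and $E\{Z(x+h)-Z(x)\}^2=2\gamma(h)$, where $\gamma\not\equiv0$ and*
$$\gamma(h)=\beta|h|^2+\int_0^\infty\big(1-e^{-\pi|h|^2/s}\big)\,\nu(ds)\tag{1}$$
*for some $\beta\ge0$ and some measure $\nu$ on $(0,\infty)$ with $\int(1+s)^{-1}\nu(ds)<\infty$.*

By Schoenberg (1938), the functions (1) are exactly the continuous isotropic semivariograms that are valid in every dimension. They include the Matérn, powered exponential, generalized Cauchy and power models, with any admissible parameters, and all sums of these. The field need not be Gaussian, and the variogram need not be bounded.

**Assumption 2 (Region).** *The region is a finite union of cells, as in Section 2.*

The region may be thin, may have holes and need not be connected.

Define
$$B(\gamma)=\int_{\mathbb R^2}\gamma(h)e^{-\pi|h|^2}\,dh=\frac\beta\pi+\int_0^\infty\frac{\nu(ds)}{1+s}.$$
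Our main result follows; it is proved in Appendix A.

**Theorem 1.** *Under Assumptions 1 and 2, every stratified design with $N$ points satisfies*
$$V_{\rm sy}<B(\gamma)\le V_{\rm st}.$$
*Moreover, for all real weights $(c_v)_{v\in\mathcal S}$ that are not all zero,*
$$E\Big(\sum_v c_ve_v\Big)^2<B(\gamma)\sum_v c_v^2 .\tag{2}$$

With one random point per cell, the corresponding weighted error has mean square $E\gamma(U-U')\sum_v c_v^2$, and $E\gamma(U-U')\ge B(\gamma)$. The grid is therefore also more precise than that design for every weighted mean or contrast of cell means.

Independent measurement errors with variance $\tau_0^2$ preserve the ordering. They add $\tau_0^2$ to $V_{\rm sy}$ and $\tau_0^2N^{-1}\sum_j a_j^2/n_j\ge\tau_0^2$ to $V_{\rm st}$.

### 3.3 Reduction to the Gaussian kernel

For a compactly supported finite signed measure $\mu$ of total mass zero,
$$E\Big(\int Z\,d\mu\Big)^2=-\iint\gamma(x-y)\,\mu(dx)\,\mu(dy).\tag{3}$$
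All the errors being compared are thus linear in $\gamma$. It is enough to study the covariance $C_s(h)=e^{-\pi|h|^2/s}$, whose semivariogram has $B=1/(1+s)$.

Under this model $(e_v)$ is stationary on $\Lambda$, with covariance
$$\kappa_s(v)=C_s(v)-2EC_s(v+U)+EC_s(v+U-U').$$
Poisson summation gives two expressions for its spectral density:
$$S_s(\xi)=\sum_{v\in\Lambda}\kappa_s(v)\cos(2\pi v\cdot\xi)=\sum_{k\in\Lambda^*}s\,e^{-\pi s|\xi+k|^2}\{1-\chi(\xi+k)\}^2 .\tag{4}$$
The variance per site of an unbounded network is $S_s(0)$. A finite region involves all frequencies, so we need a bound that is uniform in $\xi$.

**Lemma 1.** *For both lattices and every $s>0$, $\max_\xi S_s(\xi)<1/(1+s)$.*

The same constant arises on the stratified side.

**Lemma 2.** *For every measurable set $A\subset\mathbb R^2$ of area $a\in(0,\infty)$,*
$$\iint_{A\times A}\{1-C_s(x-y)\}\,dx\,dy\ge\frac{a^3}{s+a}.$$

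### 3.4 Variance estimation

The precision of a grid sample is often reported using the sample variance or squared differences between neighbors. Both have the form
$$\hat V=\sum_{v\ne w}\lambda_{vw}\,\frac{\{Z(v)-Z(w)\}^2}{2},$$
where the $\lambda_{vw}\ge0$ are fixed weights on pairs of sampled points and sum to one.

**Corollary 1.** *Under Assumptions 1 and 2 with $N\ge2$, $E\hat V>V_{\rm sy}$.*

To see this, write $\gamma(h)=g(|h|^2)$. By (1), $g$ is increasing and concave. Distinct lattice points are at least one unit apart, so $E\hat V\ge g(1)\ge g(1/\pi)$. Jensen's inequality gives $g(1/\pi)\ge B(\gamma)$, and Theorem 1 applies.

## 4 Limits of the comparison

The centering, the dimension and the variogram condition each matter. The next result is proved in Appendix B. Its first part is a simple instance of the phenomenon found by Zubrzycki (1958) and Hájek (1961).

**Proposition 1.** *Let $V_{\rm st}$ refer to one random point per square or cubic cell.*

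*(a) Random start. In the plane, replace $\mathcal S$ by $\mathcal S+U$. For every region with $N\ge2$, this design is less precise than the stratified design under the linear variogram, and under the exponential variogram with a sufficiently long range.*

*(b) Higher dimensions. In each dimension $d\ge3$, the ratio $V_{\rm sy}/V_{\rm st}$ for centered cubic grids is unbounded over cubic regions and Gaussian covariances.*

*(c) Convexity alone. In the plane, the ratio $V_{\rm sy}/V_{\rm st}$ for centered square grids is unbounded over square regions and isotropic covariances that are convex and decreasing in distance.*

## 5 Large regions in higher dimensions

The failure in Proposition 1(b) occurs when the correlation range is comparable to the size of the region. We now fix the covariance and let the region grow. Let
$$C(h)=\int_0^\infty e^{-\pi|h|^2/s}\,\nu(ds)\quad\text{be integrable on }\mathbb R^d,\tag{5}$$
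with $\nu$ finite and nonzero. Let $\mathcal D$ be a cube made of $n^d$ unit cubes, and let $U,U'$ be uniform on the unit cube centered at the origin. As $n\to\infty$, the scaled errors of the centered grid, of one point per cube and of simple random sampling converge to
$$V_{\rm sy}^\infty=\sum_{v\in\mathbb Z^d}C(v)-\int C,\qquad V_{\rm st}^\infty=C(0)-EC(U-U'),\qquad V_{\rm srs}^\infty=C(0).$$

**Theorem 2.** *If $d\le8$, then $V_{\rm sy}^\infty<V_{\rm st}^\infty<V_{\rm srs}^\infty$ for every covariance (5). If $d\ge9$, then $V_{\rm sy}^\infty>V_{\rm srs}^\infty>V_{\rm st}^\infty$ for $C(h)=e^{-\pi|h|^2}$.*

The proof is in Appendix C.

## 6 Discussion

We have given a finite-sample planar counterpart of the results of Cochran and Madow. An investigator who accepts an isotropic model from Schoenberg's class can prefer the centered grid to every stratified design before estimating any covariance parameter. The quantity $B(\gamma)/N$ bounds the mean squared error of the grid whatever the shape of the region. For example, $B(\gamma)=1/2$ when $\gamma(h)=|h|$.

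The result has limitations. The errors are averaged over realizations of the field, and the centered grid is not design-unbiased. Proposition 1(a) shows that restoring unbiasedness with a random start can reverse the ordering. Assumption 1 excludes compactly supported models such as the spherical covariance, for which we have not decided the comparison. It also excludes anisotropy and periodic structure. Finally, we compare the grid with stratified designs and do not claim that it is optimal among all point configurations.

## Appendix A Proof of Theorem 1

### A.1 Geometry of the cells

An *edge neighbor* is a point $v\in\Lambda$ whose cell shares an edge with $Q$. We use the following constants.

| | Square | Hexagon |
|---|---|---|
| Edge length $\ell$ | $1$ | $(2/3^{3/2})^{1/2}=0.6204\ldots$ |
| Inradius $r$ | $1/2$ | $\sqrt3\,\ell/2=0.5372\ldots$ |
| Distance $\rho$ from $0$ to the cells other than $Q$ and its edge neighbors | $1/\sqrt2$ | $2\ell$ |
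| Squared lengths below 8 of nonzero lattice vectors | $1,\ 2,\ 4,\ 5$ | $2/\sqrt3,\ 6/\sqrt3,\ 8/\sqrt3$ |
| Their multiplicities | $4,\ 4,\ 4,\ 8$ | $6,\ 6,\ 6$ |

In each lattice sum evaluated in A.2, the vectors with $|v|^2\ge8$ contribute less than $10^{-6}$.

We first show that
$$0\le1-\chi(\eta)\le\min\{\pi^2|\eta|^2/6,\ |\eta|,\ 1.22\}.\tag{6}$$
For $u\ge0$ we have $\sigma(u)\ge1-\pi^2u^2/6$ and $\sigma(u)\ge-0.22$. We also have $\sigma(u)\ge1-u$, that is, $\sin\pi u\ge\pi u(1-u)$. On $[0,1/2]$ this follows from the quadratic bound, and on $[1/2,1]$ by symmetry. For $u\ge1$ it follows from $|\sin\pi u|\le\pi(u-1)$.

Fix a unit vector $w$. Since $Q$ is convex and symmetric, $w\cdot U$ has an even unimodal density. By Khinchine's theorem (Feller, 1971, Section V.9), it has the law of $LT$, where $T$ is uniform on $[-1/2,1/2]$ and $L\ge0$ is independent of $T$. Here $EL^2=12E(w\cdot U)^2$ equals $1$ for the square and $5/(3\sqrt3)<1$ for the hexagon, so $EL\le1$. For $\eta$ parallel to $w$ we have $\chi(\eta)=E\sigma(L|\eta|)$, and (6) follows.

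### A.2 Proof of Lemma 1

The function $S_s$ is continuous and periodic, so it suffices to prove the strict inequality at each $\xi$.

**Case 1: $0<s\le1/2$.** Let $G=(G_1,G_2)\sim N(0,\tau^2I)$ be independent of $U$, where $\tau^2=s/(2\pi)$. Its density is $C_s/s$. Put
$$p_v=P(G\in Q+v),\qquad q_v=P(G+U\in Q+v).$$
Then $\kappa_s(v)=C_s(v)-2sp_v+sq_v$ and $\sum_v p_v=\sum_v q_v=1$. The first expression in (4) becomes
$$S_s(\xi)=\sum_vC_s(v)\cos(2\pi v\cdot\xi)-s+s\sum_{v\ne0}(2p_v-q_v)\{1-\cos(2\pi v\cdot\xi)\}.$$
Hence $S_s(\xi)\le1-s+s^2M$, where
$$M=\frac1{s^2}\sum_{v\ne0}C_s(v)+\frac2s\sum_{v\ne0}(2p_v-q_v)_+ .$$
Since $1/(1+s)=1-s+s^2/(1+s)$, it suffices to show $M<2/3$. We bound three contributions.

(i) Each term $s^{-2}e^{-\pi|v|^2/s}$ increases on $(0,1/2]$. At $s=1/2$ their sum is less than $0.031$ for both lattices.

(ii) The nonzero points that are not edge neighbors contribute at most
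$$\frac4sP(|G|\ge\rho)=\frac4se^{-\pi\rho^2/s}\le8e^{-2\pi\rho^2}$$
to the second term of $M$. This is less than $0.346$ for the square and $0.001$ for the hexagon.

(iii) Let $v$ be an edge neighbor, and choose coordinates with $v=(2r,0)$. Then $p_v\le p:=\bar\Phi(r/\tau)$. The cell $Q$ contains the rectangle $[-r,r]\times[-\ell/2,\ell/2]$, and $q_v$ is the expected area of $(Q+G)\cap(Q+v)$. Therefore
$$q_v\ge E(2r-|G_1-2r|)_+\;E(\ell-|G_2|)_+\ge\frac{\tau}{\sqrt{2\pi}}\big(1-e^{-2r^2/\tau^2}\big)\Big(\ell-\tau\sqrt{2/\pi}\Big).\tag{7}$$
Because $z\bar\Phi(z)$ is less than the normal density, both $z\bar\Phi(z)$ and $z^2\bar\Phi(z)$ decrease for $z\ge\sqrt2$. Here $r/\tau\ge\sqrt\pi$. Thus $p/\tau$ and $p/s$ increase with $s$, and the ratio of the right side of (7) to $p$ is smallest at $s=1/2$.

For the square at $s=1/2$, we have $p<0.0382$ and the right side of (7) exceeds $0.087$. So $q_v\ge2p$ throughout this case, and edge neighbors contribute nothing. For the hexagon the corresponding numbers are $0.0285$ and $0.044$. So $q_v\ge3p/2$, and the six edge neighbors contribute at most $6p/s\le0.342$.

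Adding the three contributions gives $M<0.38$ for both lattices.

**Case 2: $1/2\le s\le1$.** Put $b_v=\pi|v|^2/s$. Poisson summation gives
$$\sum_{k\in\Lambda^*}s|\xi+k|^2e^{-\pi s|\xi+k|^2}=\frac1{\pi s}\sum_{v\in\Lambda}(1-b_v)e^{-b_v}\cos(2\pi v\cdot\xi).\tag{8}$$
For $v\ne0$ we have $b_v>1$. By (4), (6) and (8),
$$S_s(\xi)\le\frac{1+H(s)}{\pi s},\qquad H(s)=\sum_{v\ne0}(b_v-1)e^{-b_v}.$$
Direct evaluation gives $H(1/2)<0.04$ for both lattices. Also,
$$H'(s)=\sum_{v\ne0}\frac{b_v^2(b_v-2)e^{-b_v}}{\pi|v|^2}.$$
On $b\ge2$, the function $b^2(b-2)e^{-b}$ has its maximum $32e^{-4}$ at $b=4$ and decreases afterwards. Use this maximum for the shortest vectors. Every other vector has $b_v\ge\pi|v|^2>4$, so its term is largest at $s=1$. We obtain $H'(s)<0.747+0.204$ for the square and $H'(s)<0.970+0.012$ for the hexagon.

Thus $H'<1$, and
$$1+H(s)<1.04+\Big(s-\frac12\Big)<\frac\pi3+\frac\pi3\Big(s-\frac12\Big)\le\frac{\pi s}{1+s}.$$
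The last inequality compares a concave function with its chord on $[1/2,1]$. This proves the claim in Case 2.

**Case 3: $s\ge1$.** We claim that, for every $\eta$,
$$s(1+s)e^{-\pi s|\eta|^2}\{1-\chi(\eta)\}^2\le(0.15+1.9|\eta|^2)e^{-\pi|\eta|^2}.\tag{9}$$
This is clear at $\eta=0$. Otherwise let $x=\pi|\eta|^2$ and $\psi(x)=\sup_{s\ge1}s(1+s)e^{-(s-1)x}$. We must show
$$\psi(x)\{1-\chi(\eta)\}^2\le0.15+1.9x/\pi .$$

- Suppose $x\le1.15$. From $s(1+s)\le(s+1/2)^2$ we get $\psi(x)\le4x^{-2}e^{-2+3x/2}$. By (6), $1-\chi\le\pi x/6$, so the left side is at most $(\pi^2/9)e^{-2+3x/2}$. This convex function is below $0.149$ at $x=0$ and below $0.834$ at $x=1.15$. The linear right side equals $0.15$ and $0.845\ldots$ at those points.
- Suppose $1.15\le x\le1.5$. Then $\psi(x)\le\psi(1.15)<2.13$, the supremum being attained at the positive root of $1.15s^2-0.85s-1$. By (6), $(1-\chi)^2\le x/\pi$. The claim follows because $0.23x/\pi<0.15$.
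- Suppose $x\ge1.5$. Then $\psi(x)=2$, because $1/s+1/(1+s)\le3/2$. If $|\eta|^2\le1.5$, the left side is at most $2|\eta|^2\le0.15+1.9|\eta|^2$. Otherwise it is at most $2(1.22)^2<3$, while the right side exceeds 3.

Now sum (9) over $\eta\in\xi+\Lambda^*$ and apply Poisson summation, using (8) with $s=1$. With $c=0.15+1.9/\pi$,
$$(1+s)S_s(\xi)\le\sum_{v\in\Lambda}(c-1.9|v|^2)e^{-\pi|v|^2}\cos(2\pi v\cdot\xi)\le c+\sum_{v\ne0}(1.9|v|^2-c)e^{-\pi|v|^2}.$$
The last expression is less than $0.976$ for the square and $0.986$ for the hexagon. ∎

### A.3 Proof of Lemma 2

The Riesz rearrangement inequality (Lieb and Loss, 2001, Theorem 3.7) states in particular that, for a nonnegative radially decreasing kernel $K$, a disk maximizes $\iint_{A\times A}K(x-y)\,dx\,dy$ among sets of given area. We may therefore take $A$ to be a disk.

Let $W,W'$ be independent and uniform on a disk of area one, and let $X=\pi|W-W'|^2$. The integral in the lemma equals $a^2(1-Ee^{-aX/s})$. It remains to show
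$$Ee^{-\lambda X}\le\frac1{1+\lambda},\qquad\lambda>0.\tag{10}$$

We have $EX=1$. The formula for the overlap of two disks gives the density of $X$ on $[0,4]$:
$$f(x)=\frac2\pi\Big\{\arccos\frac{\sqrt x}2-\frac{\sqrt x}2\sqrt{1-\frac x4}\Big\},\qquad f'(x)=-\frac1{2\pi}\sqrt{\frac{4-x}x}.$$
Consequently
$$(f+f')'=f'\Big\{1-\frac2{x(4-x)}\Big\}.$$
So $f+f'$ increases from $-\infty$ on $(0,2-\sqrt2)$, decreases on $(2-\sqrt2,2+\sqrt2)$, and then increases to $0$ at $x=4$. The set where it is positive is therefore an interval.

It follows that $e^xf(x)$ first decreases from the value 1, increases on at most one interval, and then decreases to 0. Hence $\{x:f(x)>e^{-x}\}$ is an interval $(x_1,x_2)$. It is nonempty because $f$ and $e^{-x}$ are distinct probability densities.

Let $l$ be the affine function that agrees with $e^{-\lambda x}$ at $x_1$ and $x_2$. By convexity,
$$\{e^{-\lambda x}-l(x)\}\{f(x)-e^{-x}\}\le0\quad\text{for all }x\ge0 .$$
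The two densities have the same mass and mean, so $\int_0^\infty l(x)\{f(x)-e^{-x}\}\,dx=0$. Integrating the display gives (10). ∎

### A.4 Completion of the proof

First let $\gamma=1-C_s$. Parseval's identity and Lemma 1 give
$$E\Big(\sum_vc_ve_v\Big)^2\le\max_\xi S_s(\xi)\sum_vc_v^2<\frac1{1+s}\sum_vc_v^2 .$$

Given $Z$, the stratified estimator is unbiased and its draws are independent. The expected variance of $Z$ within $A_j$ is $a_j^{-2}\iint_{A_j\times A_j}\gamma(x-y)\,dx\,dy$. Put $F(a)=a^3/(s+a)$, which is convex because $F''(a)=2-2s^3/(s+a)^3\ge0$. Then
$$V_{\rm st}=\frac1N\sum_j\frac1{n_j}\iint_{A_j\times A_j}\gamma(x-y)\,dx\,dy\ \ge\ \frac1N\sum_j\frac{F(a_j)}{n_j}\ \ge\ \sum_j\frac{n_j}NF\Big(\frac{a_j}{n_j}\Big)\ \ge\ F(1)=\frac1{1+s}.$$
The three inequalities use, in order, Lemma 2, the fact that $F(a)/a^2$ increases, and Jensen's inequality with $\sum_j a_j=\sum_j n_j=N$.

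Next let $\gamma(h)=|h|^2$. Each cell has its centroid at its center, so (3) shows that $e_v=0$ almost surely. Also $|h|^2$ is the locally uniform limit of $(s/\pi)\{1-C_s(h)\}$ as $s\to\infty$, which gives $V_{\rm st}\ge1/\pi$.

Finally, combine these inequalities according to (1). Fubini's theorem applies because each kernel is nonnegative and $\gamma$ is bounded on bounded sets. Since $\beta>0$ or $\nu\ne0$, we obtain the strict inequality (2), together with $V_{\rm st}\ge B(\gamma)$. Taking $c_v=1$ gives $V_{\rm sy}<B(\gamma)$. ∎

## Appendix B Proof of Proposition 1

**(a)** Under both designs, the expected empirical measure of the sites is uniform on $\mathcal D$. By (3), the scaled error of the random-start grid minus $V_{\rm st}$ equals
$$\frac1N\sum_{v\ne w}\big\{E\gamma(v-w+U-U')-\gamma(v-w)\big\},$$
where the sum is over pairs in $\mathcal S$. For $\gamma(h)=|h|$, every term is positive by Jensen's inequality, which is strict because $U-U'$ has a planar density. The exponential variogram $R(1-e^{-|h|/R})$ converges to $|h|$ locally uniformly as $R\to\infty$, which gives the second claim.

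**(b)** The ratio is unchanged by rescaling space. Divide $[-1/2,1/2]^d$ into $n^d$ cubes and take the covariance $e^{-\pi|h|^2}$. The mean squared error of the centered grid is
$$\int_{\mathbb R^d}\Big\{\prod_i\frac{\sin\pi\xi_i}{n\sin(\pi\xi_i/n)}-\prod_i\sigma(\xi_i)\Big\}^2e^{-\pi|\xi|^2}\,d\xi .$$
Multiplied by $n^2$, the expression in braces converges to $(\pi^2/6)|\xi|^2\prod_i\sigma(\xi_i)$. By Fatou's lemma, the error is at least $c_dn^{-4}$ for some $c_d>0$ and all large $n$. Since $\gamma(h)\le\pi|h|^2$, the stratified mean squared error is at most $(\pi d/6)n^{-d-2}$. The ratio diverges when $d\ge3$.

**(c)** We first record a limit. Suppose a continuous covariance $C$ on $\mathbb R^d$ is bounded in absolute value by a bounded, integrable, radially decreasing function. Then
$$\kappa(v)=C(v)-2EC(v+U)+EC(v+U-U')$$
is absolutely summable over $\mathbb Z^d$, and each of the two expectations sums to $\int C$. For a cube of side $n$, dominated convergence gives
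$$V_{\rm sy}=\sum_v\kappa(v)\prod_i\Big(1-\frac{|v_i|}n\Big)_+\longrightarrow\sum_vC(v)-\int C=\sum_{k\in\mathbb Z^d\setminus\{0\}}\hat C(k).\tag{11}$$
The last equality holds because the periodization of $C$ is continuous and has nonnegative Fourier coefficients $\hat C(k)$.

Now take $d=2$. For $R\ge1$ and distance $t\ge0$, define
$$P_R(t)=J_0(2\pi t)e^{-t^2/R^2},\qquad K_R(t)=\int_t^\infty(u-t)u^{-1/2}e^{-u/R}\,du .$$
The function $P_R$ is a product of planar covariances. The function $K_R$ is completely monotone, so it is a mixture of exponential covariances.

The Bessel function $J_0$ and its first two derivatives are bounded by a constant times $t^{-1/2}$. Hence there is a constant $c_0$, independent of $R$, such that
$$|P_R''(t)|\le c_0t^{-1/2}e^{-t/R}=c_0K_R''(t).$$
The covariance $C=P_R+c_0K_R$ is therefore convex in distance. It tends to zero, so it is also decreasing.

Since $-K_R'(0)=\sqrt{\pi R}$ and a cell has diameter $\sqrt2$, we have $V_{\rm st}\le2+c_0\sqrt{2\pi R}$. On the other hand, $\hat P_R$ is the convolution of the uniform law on the unit circle with $\pi R^2e^{-\pi^2R^2|\xi|^2}$. The limit (11) is thus at least
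$$\hat P_R(1,0)\ge\frac{R^2}2\int_{-\pi}^{\pi}e^{-\pi^2R^2\varphi^2}\,d\varphi\sim\frac R{2\sqrt\pi}.$$
Letting $n\to\infty$ and then $R\to\infty$ proves the claim. ∎

## Appendix C Proof of Theorem 2

The formula for $V_{\rm sy}^\infty$ is (11). The other two limits follow from the expression for $V_{\rm st}$ in A.4, and $V_{\rm st}^\infty<V_{\rm srs}^\infty$ because $C>0$. Define
$$\theta(s)=\sum_{j\in\mathbb Z}e^{-\pi j^2/s},\qquad m(s)=\int_{-1}^1(1-|u|)e^{-\pi u^2/s}\,du=\sqrt s\,\operatorname{erf}\sqrt{\pi/s}-\frac s\pi\big(1-e^{-\pi/s}\big).$$
For $C=C_s$ we have $V_{\rm sy}^\infty=\theta(s)^d-s^{d/2}$ and $V_{\rm st}^\infty=1-m(s)^d$. Since $\theta(1)^9=2.108\ldots>2$, the statement for $d\ge9$ follows.

For $d\le8$, by linearity it suffices to prove
$$\theta(s)^d+m(s)^d<1+s^{d/2}\qquad\text{for all }s>0 .\tag{12}$$

**Reduction to $d=8$.** We have $m(s)<\min(1,\sqrt s)$, so the pair $(m^8,\,1+s^4-m^8)$ majorizes $(1,s^4)$. If (12) holds for $d=8$, then $\theta^8<1+s^4-m^8$. Applying the increasing concave function $x^{d/8}$ gives (12) for $d<8$.

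**The case $d=8$.** For $0<t\le1$ put
$$D(t)=\frac{\theta(t)^8-1}{t^4},\qquad m_1(t)=\frac{m(t)}{\sqrt t}=\int_{\mathbb R}\sigma(u)^2e^{-\pi tu^2}\,du,\qquad m_2(t)=m(1/t).$$
By the identity $\theta(1/t)=t^{-1/2}\theta(t)$, inequality (12) at $s=t$ and at $s=1/t$ is equivalent to
$$D(t)+m_i(t)^8<1,\qquad i=1,2 .\tag{13}$$
Each $m_i^8$ is the Laplace transform of a probability law. It is thus decreasing and convex in $t$, with limit 1 at $t=0$.

We show that $D$ increases on $(0,1]$. Write $a=\pi/t$ and $\theta(t)^8=\sum_kr_ke^{-ka}$, where $r_k\ge0$ and $r_1=16$, $r_2=112$, $r_3=448$. Then
$$t^5D'(t)=\sum_{k\ge1}r_k(ka-4)e^{-ka}\ge16e^{-a}\{a-4+y(a)\},$$
where $y(a)=7(2a-4)e^{-a}+28(3a-4)e^{-2a}$. The right side is positive for $a\ge4$. On $[\pi,4]$ the function $y$ decreases, and
$$y(3.3)>0.89>4-\pi,\qquad y(3.6)>0.75>4-3.3,\qquad y(4)>0.58>4-3.6 .$$
So $D'>0$ on $(0,1]$.

The series for $\theta$ and the closed form for $m$ give the following upper bounds.

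| $t$ | 1 | 0.93 | 0.85 | 0.75 | 0.60 |
|---|---|---|---|---|---|
| $D(t)$ | 0.942 | 0.930 | 0.908 | 0.854 | 0.683 |
| $\max_i m_i(t)^8$ | 0.048 | 0.056 | 0.068 | 0.087 | 0.129 |

Between consecutive columns, bound $D$ by its value at the larger $t$ and $m_i^8$ by its value at the smaller $t$. The four sums are $0.998$, $0.998$, $0.995$ and $0.983$. This proves (13) on $[0.6,1]$.

On $(0,0.6]$, the ratio $D(t)/t$ increases, because each $t^{-5}e^{-\pi k/t}$ increases for $t\le\pi/5$. The ratio $\{1-m_i(t)^8\}/t$ decreases by concavity. Inequality (13) at $t=0.6$ therefore extends to all smaller $t$. ∎
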